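\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert_1}

\title{Optimal Truthful Online Scheduling with Commitments\\ on Many Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online preemptive scheduling of jobs with values and deadlines, where a running job holds several of $m$ resources at once. On identical servers, deadline slackness is known to allow truthful, committed mechanisms with a constant competitive ratio. For many resources, the known guarantees deteriorate with the range of the job values or the job lengths.

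We determine the competitive ratio of the multi-resource problem. Given capacity $\log_2 m$ and slackness of order $\log^2 m$, we construct a deterministic truthful mechanism that commits to jobs before their deadlines and is $O(\log m)$-competitive for arbitrary values and lengths. We prove a matching lower bound for all randomized online algorithms, even without incentives or commitments and with far larger slackness. A variant of the mechanism commits within any fixed fraction of each job's window. On identical servers its ratio is constant, which answers a question of Azar et al.\ (EC 2015).
\end{abstract}

\section{Introduction}

A cloud job seldom needs just one resource. A computation holds cores and memory together, and a data transfer holds bandwidth on every link of a path. A provider that sells deadline guarantees must decide which of these overlapping requests to accept. It does not know what will arrive later, and the jobs may differ in value and length by many orders of magnitude.

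For identical servers the problem is well understood. No constant competitive ratio is possible when deadlines can be tight \cite{CI}. Constant ratios become possible under \emph{deadline slackness}, the assumption that each job's window is at least $s>1$ times its length \cite{LMNY}. Azar, Kalp-Shaltiel, Lucier, Menache, Naor and Yaniv \cite{AKLMNY} showed that, for large enough $s$, a constant ratio can be combined with the following two properties.

\paragraph{Truthfulness.}
The parameters of a job are known only to its owner. The owner should gain nothing by misstating its value, announcing it late, shortening its deadline or inflating its requirements.

\paragraph{Commitments.}
An owner should learn the outcome while there is still time to run the job elsewhere. Write $a_j$, $d_j$ and $D_j$ for the arrival time, deadline and length of job $j$.

\begin{definition}[\cite{AKLMNY}]
A mechanism \emph{decides} on a job when it rejects the job, or promises to complete it and names the payment. It is \emph{$\beta$-responsive} if it decides on each job $j$ no later than $d_j-\beta D_j$. It has \emph{no early processing} if it runs only jobs that it has promised to complete.
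\end{definition}

Azar et al.\ closed by asking how far slackness goes in richer scheduling problems, and in particular whether it still gives constant-competitive mechanisms. We answer this for general packing constraints. They also asked whether a fully truthful, constant-competitive mechanism can decide within a constant fraction of each window. We answer this as well.

\subsection{Our Results}

There are $m$ resources of capacity $C\ge1$. Each job lists the bundles on which it can run. A bundle is a demand vector in $[0,1]^m$ with at most $k\le m$ nonzero entries. The model of \cite{AKLMNY} has $m=1$ and unit demands. Taking $m=1$ with arbitrary demands gives parallel jobs, and taking $k=1$ gives machines with eligibility restrictions. Taking bundles to be paths gives routing with deadlines in any network.

\medskip\noindent
\textbf{Main Theorem (informal):} With logarithmic capacity and sufficient polylogarithmic slackness, the optimal competitive ratio on $m$ resources is $\Theta(\log m)$. It is attained by a deterministic, truthful and responsive mechanism.
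\medskip

The upper bound needs no assumption on, or knowledge of, the range of values or lengths.

\begin{theorem}\label{thm:main}
For every $\beta\ge0$ there is a deterministic, truthful, $\beta$-responsive mechanism with no early processing whose competitive ratio is $O(k^{2/C}\log 2k)$ for all $s\ge s_0$, where $s_0$ depends only on $m,k,C,\beta$. If $C\ge\log_2 k$, then the ratio is $O(\log 2k)$ and $s_0=O((\beta+\log 2m)^2)$.
\end{theorem}

Thus slackness gives a constant ratio whenever each job holds a bounded number of resources, however many resources there are. In general it does not.

\begin{theorem}\label{thm:lower}
Let $m,C,s$ be positive integers with $\ln s\le\sqrt m$, and let $k=m$. Every randomized online algorithm has competitive ratio $\Omega(\log m)$ on inputs of slackness $s$. This holds against an oblivious adversary, even if each job has a single $0/1$ bundle and value equal to its length.
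\end{theorem}

Where both theorems apply, determinism, truthfulness and commitment together cost only a constant factor. Our last result moves the decision much earlier, at a small additional cost.

\begin{theorem}\label{thm:early}
Fix $\omega\in(0,1)$. There is a deterministic truthful mechanism with no early processing that decides on each job $j$ by time $d_j-\omega(d_j-a_j)$. If $C\ge\log_2 k$ and $s$ is at least a sufficiently large multiple of $\log^2 2m$, its competitive ratio is $O(\log 2k\cdot\log\log 4m)$. The constants depend only on $\omega$.
\end{theorem}

For identical servers both the ratio and the slackness are constants, as requested in \cite{AKLMNY}.

The mechanism has three ingredients. First, each resource has a separate price for every time scale. A price rises exponentially with sales and decays at the pace of its scale. A job pays, and raises, the prices of its own scale and all longer ones. This controls the load of jobs of all lengths whose value densities are within a factor $\mathrm{poly}(m)$. Second, waiting jobs suspend the admission of jobs of much lower density, which removes the dependence on the value range. These two steps lose only a constant factor beyond the ratio of $C$ to the rate at which we sell capacity. Third, we show that selling at rate $\Theta(C/\log 2k)$ leaves enough times at which all the resources of a job are available together.

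\subsection{Related Work}

After \cite{LMNY,AKLMNY}, scheduling with slackness and commitment was developed further by Chen et al.\ \cite{CEMSS} and by Eberle, Megow and Schewior \cite{EMS}, whose algorithms are for unit values. Eberle \cite{E} found the optimal deterministic dependence on small slackness for general values without commitment. In these works a job holds one machine at a time. Vector demands with slackness were studied offline in \cite{SSS}.

For many resources, the standard tool is the exponential pricing of Awerbuch, Azar and Plotkin \cite{AAP}. It has truthful counterparts \cite{AAM,BGN} and has been applied to cloud jobs with deadlines \cite{ZLWH}. These methods decide on arrival and need no slackness, but their ratios grow with the range of values and, for temporary requests, of durations. Unit-length jobs are easier. Chekuri and Gamzu \cite{CG} showed that optimizing each time step separately is truthful and $2$-competitive, and Ben Eliezer and Nisan \cite{BEN} gave efficient constant-competitive algorithms for multidimensional blocks. Theorem~\ref{thm:lower} shows that such constants cannot extend to arbitrary lengths. We know of no earlier multi-resource bound that is polylogarithmic in $m$ and independent of both values and lengths, even without incentives.

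Several of our tools are borrowed. Our prices are those of \cite{AAP} with a decay like that of the EIP-1559 fee rule, analyzed on a single time scale in \cite{BN,BEN}. The truthfulness proof uses a partial form of loser-independence \cite{CG}. Density classes, dual fitting and stretching appear in \cite{LMNY,AKLMNY}. Lemma~\ref{lem:tail} is an inequality of John--Nirenberg type \cite{JN}, and Lemma~\ref{lem:share} uses the alteration rule of \cite{BKNS}. The lower bound applies recursively a simple form of the winner-picking problem of \cite{AAFL}.

\section{Preliminaries}

We first fix the model and then record two facts used in the analysis.

\subsection{Scheduling Model}

The \emph{type} of job $j$ is $\langle v_j,D_j,a_j,d_j,B_j\rangle$, and it is revealed at time $a_j$. The value $v_j$ is positive. The length $D_j\ge1$ and the times $0\le a_j<d_j$ are integers; none of our bounds depends on the time unit. The set $B_j$ is a finite nonempty set of nonzero bundles. There are finitely many jobs, and $m,k,C$ are known in advance.

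At any moment a job is either idle or running on one bundle of $B_j$. The bundles in use must sum to at most $C$ in every coordinate. Unequal capacities reduce to this case by scaling each one, together with its demands, down to the smallest. Jobs may be preempted, and may change bundles, at arbitrary real times. Job $j$ is completed if it runs for total time $D_j$ within its window $[a_j,d_j]$.

An input has slackness $s$ if $d_j-a_j\ge sD_j$ for all $j$. We write $\ALG$ for the total value completed by the algorithm and $\OPT$ for the offline optimum. The competitive ratio is the supremum of $\OPT/\mathbb E[\ALG]$ over inputs of slackness $s$.

\emph{Slot} $t$ is the interval $[t,t+1)$. All time intervals in the analysis have integer endpoints, and $|I|$ denotes length.

\subsection{Mechanisms and Incentives}

A type $\langle v',D',a',d',B'\rangle$ is \emph{more demanding} than $\langle v,D,a,d,B\rangle$ if $D'\ge D$, $a'\ge a$, $d'\le d$, and each bundle of $B'$ is coordinatewise at least some bundle of $B$. Following \cite{HKMP,AKLMNY}, an owner may report any more demanding type, with any value. Its utility is its value, if the job is completed, minus its payment. A mechanism is \emph{truthful} if the true type is always a best report. Jobs have distinct identifiers that do not depend on their reports.

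An admission rule is \emph{monotone} if, with the other reports fixed, an admitted job stays admitted when its value rises or its type becomes less demanding. A monotone rule becomes truthful when each admitted job pays its \emph{critical value}, the infimum of the values at which it would be admitted \cite{HKMP}. Indeed, this price does not depend on the reported value, and a more demanding report can only raise it.

\subsection{Dual Fitting and Stretching}

\begin{lemma}[Dual Fitting]\label{lem:dual}
Let $y(t)\in\mathbb R^m_{\ge0}$. Suppose that $v_j/D_j\le\ip{y(t)}{b}$ for every job $j$ not completed by the algorithm, every slot $t$ in its window and every $b\in B_j$. Then $\OPT\le\ALG+C\sum_t\nm{y(t)}$.
\end{lemma}
\begin{proof}
Credit the optimum at rate $v_j/D_j$ while it runs such a job. The bundles it uses sum to at most $C$ in each coordinate, so the credit in slot $t$ is at most $C\nm{y(t)}$. All other jobs are worth $\ALG$ in total.
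\end{proof}

\begin{lemma}[Stretching]\label{lem:stretch}
Let $K$ be a finite set of slots and let $\phi>0$. If $K$ covers at least a $\phi$ fraction of each interval in a family, then the union of the family has length at most $2|K|/\phi$.
\end{lemma}
\begin{proof}
Pass to a minimal subfamily with the same union. Each slot lies in at most two of its intervals, so their lengths sum to at most $2|K|/\phi$.
\end{proof}

\section{Truthful Admission}\label{sec:admission}

This section describes how jobs are admitted, proves that the rule is monotone, and bounds the load it admits. Section~\ref{sec:committed} explains how the admitted jobs are run.

The mechanism has one free parameter, an integer $\Lambda\ge2$. Set
\begin{gather*}
G=96m^2,\qquad \ell=\ln(3m^2G),\qquad \kappa=\max\Big\{1,\frac{2(\ell+2)}{\Lambda}\Big\},\qquad n=\lceil\log_2 6k\rceil,\\
F=\frac{C}{4e(2k)^{2/C}},\qquad r=\frac{F}{864\kappa n},\qquad s_0=\frac{6\Lambda^2}{\min\{1,r\}}.
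\end{gather*}
One should think of $r$ as the rate at which each resource is sold.

\paragraph{Scales.}
For each integer \emph{scale} $c\ge0$, let $V_c=r\Lambda^c$ and $\tau_c=\Lambda^{c+1}$. A job admitted at scale $c$ has waited at least $\tau_c$ time units and will be completed within another $\tau_c$. Let $c_j$ be the least integer with $\min\{1,r\}\Lambda^{c_j}\ge2D_j$. Then
\begin{equation}\label{eq:scale}
2D_j\le V_{c_j},\qquad 2\Lambda D_j\le\tau_{c_j}\le s_0D_j/3 .
\end{equation}

\paragraph{Levels.}
Let $w_j=\min_{b\in B_j}\nm b$. The \emph{density} of $j$ is $\rho_j=v_j/(D_jw_j)$, and its \emph{level} is $z_j=\lfloor\log_G\rho_j\rfloor$. For pricing purposes we pad each bundle $b$ to $\hat b=b+(\nm b/m)\mathbf 1$. Thus $\nm{\hat b}=2\nm b$ and $\nm b/m\le\hat b_i\le2\min\{1,\nm b\}$.

\paragraph{Open levels.}
Job $j$ is \emph{pending} in slot $t$ if $a_j\le t<d_j-\tau_{c_j}$ and $j$ has not been admitted at or before time $t$. Its \emph{width} is $\eta_j=2mw_jD_j/\tau_{c_j}$. Let $Z(t)$ be the largest $z$ such that the pending jobs of level at least $z$ have total width greater than $r$. If there is no such $z$, let $Z(t)=-\infty$. Level $z$ is \emph{open} in slot $t$ if $Z(t)\le z+1$, and \emph{closed} otherwise. Whether $z$ is open depends only on the pending jobs of level at least $z+2$.

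\paragraph{Prices.}
There is a price $Y_{z,c,i}$, initially zero, for every level $z$, scale $c$ and resource $i$. Only finitely many prices are ever nonzero. A job of level $z$ that asks for scale $c$ faces the price vector $p_{z,c}$ with entries
\[
p_{z,c,i}=\sum_{z'\ge z}\ \sum_{c'\ge c}Y_{z',c',i}.
\]

\medskip\noindent
\textbf{Algorithm 1 (Admission).} At each time $t=0,1,2,\dots$:
\begin{enumerate}
\item \emph{Decay.} Multiply every price $Y_{z,c,i}$ by $\exp(-\Lambda^{-c})$.
\item Examine the jobs that have arrived and have not been admitted, by decreasing level and then by identifier. Time $t$ is \emph{good} for $j$ if, at its turn, some $c\ge c_j$ and $b\in B_j$ satisfy:
\begin{itemize}
\item[(A1)] $[t-\tau_c,t+\tau_c]\subseteq[a_j,d_j]$;
\item[(A2)] level $z_j$ is open in at least half of the slots of $[t-\tau_c,t]$;
\item[(A3)] $D_j\ip{p_{z_j,c}}{\hat b}\le v_j$.
\end{itemize}
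In that case \emph{admit} $j$ at the least such scale $c$, with \emph{execution interval} $E_j=[t,t+\tau_c]$. Give it a bundle $b_j\in B_j$ that minimizes $\ip{p_{z_j,c}}{\hat b}$, breaking ties by least $\nm b$ and then by a fixed rule. Put $x_j=D_j\hat b_j$. Before examining the next job, do the following for every resource $i$:
\begin{itemize}
\item[(a)] multiply $Y_{z_j,c',i}$ by $\exp(x_{ji}/V_{c'})$ for all $c'\ge c$;
\item[(b)] add $(G^{z_j}/m)\,x_{ji}/V_c$ to $Y_{z_j,c,i}$.
\end{itemize}
\end{enumerate}
A job that is not admitted by time $d_j-\tau_{c_j}$ is rejected. An admitted job pays its critical value.
\medskip

If $\nm b>2mw_j$, then every entry of $\hat b$ exceeds $2w_j$, so $b$ is never preferred to a bundle of norm $w_j$. With \eqref{eq:scale}, this shows that every admitted job satisfies
\begin{equation}\label{eq:small}
\nm{b_j}\le2mw_j,\qquad x_{ji}\le V_c\quad\text{for all } i \text{ and all } c\ge c_j .
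\end{equation}

\subsection{Truthfulness}

A waiting job affects the system by closing lower levels. The point of the construction is that nothing which happens at those levels can affect the job in return.

\begin{lemma}\label{lem:truth}
Algorithm 1 is monotone. The decision on job $j$ and its critical value are determined by the other reports made up to time $d_j-2\Lambda D_j$.
\end{lemma}
\begin{proof}
Fix the other reports, and call the run without $j$ the \emph{reference run}. A job of level $z$ reads only prices of levels at least $z$ and pending jobs of levels at least $z+2$. It changes only prices of level $z$. By induction on the steps of the algorithm, until $j$ is admitted, the prices, the openness and the other admissions at levels at least $z_j$ agree with the reference run. We may therefore define good times for any type of $j$ by evaluating (A1)--(A3) in the reference run, at the position which that type has in the order of Step~2. The job is admitted exactly if it has a good time, and it is admitted at the first one.

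Suppose that $t$ is good at scale $c$. Raise the value, or make the type less demanding. Then $c_j$ does not increase, and (A1) still holds. The level does not decrease, so (A2) still holds. If the level is unchanged, the job faces the same prices. If the level rises, the job is examined earlier and sums over fewer levels. Prices only grow during Step~2, so it faces prices that are no higher. Since $\hat b$ is monotone in $b$, (A3) still holds.

Finally, good times are at most $d_j-\tau_{c_j}\le d_j-2\Lambda D_j$, whatever value is reported.
\end{proof}

\subsection{The Admitted Load}

We first show that the prices keep each level to rate $r$, apart from a burst that depends on the scale.

\begin{lemma}\label{lem:onelevel}
Fix a level $z$, a scale $c$, a resource $i$ and times $t_0\le t_1$. The jobs of level $z$ admitted during $[t_0,t_1]$ at scales at most $c$ satisfy $\sum_jx_{ji}\le r(t_1-t_0)+\kappa r\tau_c$.
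\end{lemma}
\begin{proof}
Suppose that the admission of $j$ changes a price $Y_{z,c',i}$. By (A3) and $\hat b_{ji}\ge w_j/m$, that price was at most $m\rho_j<mG^{z+1}$ beforehand. By \eqref{eq:small}, it is at most $emG^{z+1}+G^z/m$ afterwards. Hence at all times, and for all $c'$,
\begin{equation}\label{eq:cap}
Y_{z,c',i}\le3mG^{z+1}=e^{\ell}G^z/m .
\end{equation}

Follow the run from just after the decay step at time $t_0$. Let $H_c$ be the sum of $x_{ji}$ over the level-$z$ jobs admitted since then at scales at most $c$, minus $r$ times the number of decay steps since then. We show by induction on $c$ that at all times
\[
H_c\le h_c:=(\ell+2)\sum_{c'=0}^{c}V_{c'} .
\]
The base case is $H_{-1}\le0=h_{-1}$.

While the admissions at scale exactly $c$ have contributed at most $2V_c$, we have $H_c\le h_{c-1}+2V_c$. Suppose that they have contributed more. By \eqref{eq:small}, an initial segment of them contributes between $V_c$ and $2V_c$. In Step 2(b), these admissions added at least $G^z/m$ to $Y_{z,c,i}$ in total, each at a moment when $H_c\le h_{c-1}+2V_c$. Since $r/V_c=\Lambda^{-c}$, every change of $H_c$ by an amount $\Delta$ multiplies $Y_{z,c,i}$ by $\exp(\Delta/V_c)$. Therefore
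\[
Y_{z,c,i}\ge\frac{G^z}{m}\exp\Big(\frac{H_c-h_{c-1}-2V_c}{V_c}\Big),
\]
and \eqref{eq:cap} gives $H_c\le h_c$. The lemma follows because $h_c\le2(\ell+2)r\Lambda^c\le\kappa r\tau_c$.
\end{proof}

The number of levels is unbounded, so we cannot simply add these estimates. Condition (A2) lets us charge the levels to essentially disjoint sets of slots.

\begin{lemma}\label{lem:load}
For every interval $I$ and resource $i$, the admitted jobs satisfy
\[
\sum_{j:\,E_j\subseteq I}D_jb_{ji}\le72\kappa r|I| .
\]
\end{lemma}
\begin{proof}
If $j$ is admitted at time $t$ and scale $c$, call $[t-\tau_c,t]$ its \emph{waiting interval}. The job is pending in every slot of this interval. If $E_j\subseteq I$, the waiting interval lies in the interval $I'$ obtained by extending $I$ to the left by $|I|$. Call such a job \emph{light} if $Z<z_j$ in at least a quarter of its waiting interval, and \emph{heavy} otherwise. By (A2), a heavy job has $Z\in\{z_j,z_j+1\}$ in at least a quarter of its waiting interval.

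For a light job, \eqref{eq:small} gives $D_jb_{ji}\le\eta_j\tau_{c_j}\le\eta_j\tau_c$. This is at most $4\eta_j$ times the number of slots of $I'$ in which $j$ is pending and $z_j>Z$. In each slot, the pending jobs of level above $Z$ have total width at most $r$. So the light jobs contribute at most $4r|I'|=8r|I|$.

Now let $U_z$ be the union of the waiting intervals of the heavy jobs of level $z$, and let $J$ be a connected component of $U_z$. The heavy level-$z$ jobs that wait in $J$ are admitted during $J$, at scales with $\tau_c\le|J|$. By Lemma~\ref{lem:onelevel}, they contribute at most $2\kappa r|J|$. By Lemma~\ref{lem:stretch}, $|U_z|$ is at most $8$ times the number of slots of $I'$ with $Z\in\{z,z+1\}$. Hence $\sum_z|U_z|\le16|I'|=32|I|$, and the heavy jobs contribute at most $64\kappa r|I|$.
\end{proof}

\section{Committed Scheduling}\label{sec:committed}

We now show that every admitted job can be completed, bound the competitive ratio, and prove that the bound is optimal.

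\subsection{Correctness}

Lemma~\ref{lem:load} says that each resource is lightly loaded on average. A job, however, needs all its resources at the same moment, and shorter jobs may congest them in turn. The next lemma shows that heavy congestion is exponentially rare, which permits a union bound over the $k$ resources.

\begin{lemma}\label{lem:tail}
Let finitely many intervals $J_g$ have weights $\mu_g\ge0$, and suppose that $\sum_{g:J_g\subseteq I}\mu_g|J_g|\le A|I|$ for every interval $I$, where $A>0$. Then every interval $J$ has at most $3\cdot2^{-n}|J|$ slots $t$ with
\[
\sum_{g:\ |J_g|\le|J|,\ [t,t+1)\subseteq J_g}\mu_g>6nA .
\]
\end{lemma}
\begin{proof}
Let $f_I=\sum_{J_g\subseteq I}\mu_g\mathbf 1_{J_g}$, and let $3J$ denote $J$ extended by $|J|$ on each side. We claim that $\int f_I^q\le q!\,(3A)^q|I|$ for all $I$ and all integers $q\ge1$. The case $q=1$ follows from the hypothesis.

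For $q>1$, order the intervals by increasing length. Nonnegative numbers $u_g$ satisfy $(\sum_gu_g)^q\le q\sum_gu_g(\sum_{g'\le g}u_{g'})^{q-1}$. An interval that precedes $J_g$ and meets it lies in $3J_g$. Thus, by induction,
\[
\int f_I^q\le q\sum_{J_g\subseteq I}\mu_g\int f_{3J_g}^{\,q-1}
\le q!\,(3A)^{q-1}\sum_{J_g\subseteq I}3\mu_g|J_g|\le q!\,(3A)^q|I| .
\]
The sum in the statement is at most $f_{3J}$ throughout slot $t$. By Markov's inequality, $f_{3J}>6nA$ on a set of length at most $3|J|\,n!\,(3A)^n/(6nA)^n\le3\cdot2^{-n}|J|$.
\end{proof}

We will assign fractional rates to jobs, and realize them by preemption within a slot.

\begin{lemma}\label{lem:share}
Let $f_j\in[0,1/2]$ satisfy $\sum_jf_jb_{ji}\le F$ for all $i$. There is a feasible schedule of one slot that runs each job $j$ on $b_j$ for time at least $f_j$.
\end{lemma}
\begin{proof}
Mark each job independently with probability $2f_j$. Discard a marked job $j$ if, for some $i$ with $b_{ji}>0$, the marked jobs $g$ with $b_{gi}\ge b_{ji}$ demand more than $C$ of resource $i$. The survivors can run together: on each resource, consider the survivor with the least positive demand.

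If $j$ is discarded because of $i$, the other marked jobs demand more than $C-b_{ji}\ge0$ of it, and also at least $b_{ji}$. So they demand at least $C/2$. Their demand is a sum of independent $[0,1]$ variables with total mean at most $2F$. By the Chernoff bound, this event has probability at most $(4eF/C)^{C/2}=1/(2k)$. Hence $j$ survives with probability at least $f_j$. Divide the slot among the possible sets of survivors in proportion to their probabilities. The resulting schedule is deterministic.
\end{proof}

\begin{theorem}\label{thm:correct}
There is a deterministic online schedule that completes every admitted job $j$ within $E_j$.
\end{theorem}
\begin{proof}
Let $A=72\kappa r$. Call $j$ \emph{clear} in a slot $t$ of $E_j$ if every resource $i$ with $b_{ji}>0$ satisfies
\[
\sum_{g:\ |E_g|\le|E_j|,\ [t,t+1)\subseteq E_g}\frac{D_gb_{gi}}{|E_g|}\le6nA .
\]
This is known once the admissions at time $t$ have been made. By Lemmas~\ref{lem:load} and~\ref{lem:tail}, job $j$ fails to be clear in at most $3k2^{-n}|E_j|\le|E_j|/2$ slots.

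In each slot, give every clear job the rate $f_j=2D_j/|E_j|$, which is at most $1/2$ by \eqref{eq:scale}. Fix a resource $i$, and among the clear jobs that use it take one with the longest execution interval. Its condition gives $\sum_jf_jb_{ji}\le12nA=F$, so Lemma~\ref{lem:share} applies. Each job is offered total time at least $f_j|E_j|/2=D_j$.
\end{proof}

\subsection{Competitive Ratio}\label{sec:ratio}

Assume that $s\ge s_0$. A job is turned down either because prices are high or because its level is closed. We build one part of a dual solution for each cause.

Let $Y_c(t)\in\mathbb R^m$ have entries $\sum_zY_{z,c,i}$, measured after all admissions at time $t$, and let $Y_c(t)=0$ for $t<0$. Put $\Pi=\sum_{t,c}\nm{Y_c(t)}$. Prices fall only by decay, so
\begin{equation}\label{eq:persist}
Y_c(u)\le e^4\,Y_c(t+2\Lambda^c)\qquad\text{whenever }|u-t|\le2\Lambda^c .
\end{equation}

\begin{lemma}\label{lem:budget}
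$\Pi\le12\,\ALG/r$.
\end{lemma}
\begin{proof}
Consider the potential $\Phi=\sum_{z,c,i}V_cY_{z,c,i}$, which starts at zero and is never negative. The decay at time $t+1$ lowers it by
\[
\sum_cV_c\big(1-e^{-\Lambda^{-c}}\big)\nm{Y_c(t)}\ge\frac r2\sum_c\nm{Y_c(t)} .
\]
Suppose that $j$ is admitted at scale $c$. Since $e^x-1\le2x$ on $[0,1]$, Step 2(a) raises $\Phi$ by at most $2\ip{p_{z_j,c}}{x_j}\le2v_j$. By \eqref{eq:small}, Step 2(b) raises it by $(G^{z_j}/m)\nm{x_j}\le4G^{z_j}D_jw_j\le4v_j$. Hence $r\Pi/2\le6\,\ALG$.
\end{proof}

The first part of the dual solution is a smoothed copy of the prices:
\[
\widetilde Y(t)=\sum_c\Big(\frac1{\tau_c}\sum_{u:\,|u-t|\le2\tau_c}Y_c(u)\;+\;e^4\,Y_c(t+2\Lambda^c)\Big).
\]
For the second part, let $K_z$ be the set of slots in which level $z$ is closed. Let $K_z^*$ be the set of slots that lie in some interval of which $K_z$ covers at least a $1/12$ fraction. Define
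\[
R(t)=\sum_{z:\,t\in K_z^*}G^{z+1},\qquad \Psi=\sum_tG^{Z(t)},
\]
with $G^{-\infty}=0$. The sum $\Psi$ is finite. Lemma~\ref{lem:stretch} gives $|K_z^*|\le24|K_z|$, and therefore
\begin{equation}\label{eq:cost}
\sum_t\nm{\widetilde Y(t)}\le(5+e^4)\Pi\le60\,\Pi,\qquad
\sum_tR(t)\le24\sum_t\sum_{z\le Z(t)-2}G^{z+1}\le\frac{48\Psi}{G}=\frac{\Psi}{2m^2}.
\end{equation}

\begin{lemma}\label{lem:cover}
Let $t$ be a slot in the window of $j$, and suppose that $j$ has no good time at or before $t+2\tau_{c_j}$. Then every $b\in B_j$ satisfies
\begin{equation}\label{eq:cover}
v_j/D_j\le\ip{\widetilde Y(t)}{\hat b}+R(t)\nm b .
\end{equation}
\end{lemma}
\begin{proof}
Write $c=c_j$ and $\tau=\tau_c$. By \eqref{eq:scale}, the window has length at least $3\tau$. So there is a set $J$ of $\tau$ consecutive integers in $[a_j+\tau,d_j-\tau]$, all within $2\tau$ of $t$. Each of them satisfies (A1) at scale $c$, and none is good.

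Suppose that some $u\in J$ violates (A2). Then level $z_j$ is closed in more than $\tau/2$ slots of $[t-3\tau,t+3\tau]$, so $t\in K^*_{z_j}$. It follows that $v_j/D_j=\rho_jw_j\le G^{z_j+1}\nm b\le R(t)\nm b$.

Otherwise every $u\in J$ violates (A3), and thus $v_j/D_j<\sum_{c'\ge c}\ip{Y_{c'}(u)}{\hat b}$. Average over $u\in J$. The term $c'=c$ is bounded by the first term of $\widetilde Y(t)$ for scale $c$. For $c'>c$ we have $|u-t|\le2\tau\le2\Lambda^{c'}$, so \eqref{eq:persist} bounds the term by the second term of $\widetilde Y(t)$ for scale $c'$.
\end{proof}

It remains to pay for the closed levels. A pending job that closes a level is either about to be admitted or is itself covered by the dual solution.

\begin{lemma}\label{lem:psi}
$\Psi\le2888\,m\,\ALG/r$.
\end{lemma}
\begin{proof}
Consider a slot $t$ with $Z(t)$ finite, and the pending jobs of level at least $Z(t)$. Suppose that one of them, $j$, satisfies \eqref{eq:cover}. Choosing a bundle of norm $w_j$ gives
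\[
G^{Z(t)}\le\rho_j\le2\nm{\widetilde Y(t)}+R(t).
\]
If none does, then by Lemma~\ref{lem:cover} each such job $j$ is admitted during $(t,t+2\tau_{c_j}]$. Their widths sum to more than $r$, so $rG^{Z(t)}\le\sum_j\eta_j\rho_j$, summed over these jobs. An admitted job occurs in this way in at most $2\tau_{c_j}$ slots, and $2\tau_{c_j}\eta_j\rho_j=4mv_j$. Summing over $t$ and using \eqref{eq:cost},
\[
\Psi\le120\,\Pi+\Psi/2+4m\,\ALG/r .
\]
Lemma~\ref{lem:budget} completes the proof.
\end{proof}

\begin{theorem}\label{thm:general}
For every integer $\Lambda\ge2$, the mechanism is deterministic, truthful and $2\Lambda$-responsive, and has no early processing. For $s\ge s_0$, its competitive ratio is at most $1+2884\,C/r=O(\kappa\,k^{2/C}\log2k)$.
\end{theorem}
\begin{proof}
The first statement follows from Lemma~\ref{lem:truth} and Theorem~\ref{thm:correct}. Let
\[
y(t)=\widetilde Y(t)+\big(\nm{\widetilde Y(t)}/m+R(t)\big)\mathbf 1 .
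\]
Then $\ip{y(t)}{b}$ equals the right side of \eqref{eq:cover}. Rejected jobs have no good time, so Lemma~\ref{lem:dual} applies. By \eqref{eq:cost} and Lemmas~\ref{lem:budget} and~\ref{lem:psi},
\[
\OPT\le\ALG+C\Big(120\,\Pi+\frac{\Psi}{2m}\Big)\le\Big(1+\frac{2884\,C}{r}\Big)\ALG .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Lambda=\lceil\max\{\beta,2\ell+4\}\rceil=O(\beta+\log2m)$, so that $\kappa=1$. If $C\ge\log_2k$, then $(2k)^{2/C}\le16$ and $n=O(C)$. In that case $r$ is at least an absolute positive constant, and $s_0=O(\Lambda^2)$.
\end{proof}

Theorem~\ref{thm:general} also covers constant slackness. For constant $\Lambda$ and $C\ge\log_2^2 2m$, it gives $s_0=O(1)$ and ratio $O(\log2k\cdot\log2m)$.

\subsection{Impossibility Result}

We construct a random input with $h=\Theta(\log m)$ job lengths. At each length there are groups of jobs, called winners, that can run alongside all shorter jobs. An online algorithm identifies a winner only after half of that opportunity has passed. To finish a job it must therefore use time in which jobs of all lengths compete for the same resources.

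\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $h\ge1$ be an integer, $N=\lceil32\ln(2sh^2)\rceil$ and $T=(4s)^h$. We prove a lower bound of $h/38$ using $4^hN$ resources. If $\ln s\le\sqrt m$ and $m$ is large, then $h=\lfloor\frac18\log_2m\rfloor$ satisfies $4^hN\le m$, which gives the theorem. By Yao's principle, it suffices to bound deterministic algorithms on a random input.

\emph{The input.} An \emph{epoch} of depth $q\in\{0,\dots,h\}$ is an interval of length $(4s)^{h-q}$ together with a set $U$ of $4^{h-q}N$ resources. The epoch of depth $0$ is $[0,T]$, with all $4^hN$ resources. An epoch of depth $q<h$ is cut into $2s$ equal \emph{periods}. For each period $P$, independently, choose:
\begin{itemize}
\item a uniformly random subset $H\subseteq U$ of size $|U|/2$;
\item independent uniformly random subsets $S_1,\dots,S_h\subseteq H$ of size $|H|/2$;
\item an independent uniformly random \emph{winner} $g^*\in\{1,\dots,h\}$.
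\end{itemize}
The two halves of $P$ are epochs of depth $q+1$. The first receives the lowest-numbered half of $U\setminus H$, and the second receives $H\setminus S_{g^*}$.

If $P$ is among the last $s$ periods of its epoch, we create for each $g$ a \emph{group} $(P,g)$ of $C$ jobs. They have length and value $|P|$, and their only bundle is the indicator vector of $S_g$. Their window consists of $P$ and the $s-1$ periods before it. Thus it lies inside the epoch, and the slackness is $s$.

\emph{The optimum.} Run each winning group throughout its period. The set $S_{g^*}$ is disjoint from the sets of both halves of $P$, and hence from the bundles of all deeper groups inside $P$. So the schedule is feasible, and $\OPT\ge hCT/2$.

\emph{The algorithm.} Call processing of group $(P,g)$ at time $t$ \emph{speculative} if $t$ is in the first half of $P$. Call it \emph{free} if $t$ is in the second half of $P$ and $g=g^*$. Call it \emph{costly} in all other cases. A completed job receives at least half of its processing either as costly processing or as speculative processing of a winner. Indeed, a winning job gets at most $|P|/2$ free time, and any other job gets at most $|P|/2$ speculative time. We bound the two kinds of processing in turn.

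Fix a time $t$, and let $U_t$ be the set of the depth-$h$ epoch that contains $t$, so $|U_t|=N$. Consider a group $(P,g)$ whose window contains $t$ and whose processing at $t$ would be costly. If $t\notin P$, then given $U$ and $U_t\subseteq U$, the set $S_g$ is a uniformly random quarter of $U$. If $t\in P$, then $g\ne g^*$, and given $H$, $g^*$ and $U_t\subseteq H$, the set $S_g$ is a uniformly random half of $H$. In both cases, Hoeffding's inequality for sampling without replacement shows that $|S_g\cap U_t|<N/8$ with probability at most $e^{-N/32}$.

At most $sh^2$ groups have $t$ in their window. So the expected number of costly groups with such a small intersection is at most one, and each has $C$ jobs. At most $8C$ other costly jobs can run at $t$, because $U_t$ has total capacity $CN$. The expected costly processing is therefore at most $9CT$ in total.

Every job of a period $P$ uses half of $H$, so at most $2C$ of them run at once. Their speculative processing totals at most $C|P|$. The winner is independent of all jobs that arrive before the midpoint of $P$. Hence it receives at most $C|P|/h$ of this processing in expectation. The periods that carry jobs have total length $hT/2$, so winners receive at most $CT/2$ speculative processing in expectation.

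Values equal lengths, so $\mathbb E[\ALG]\le2(9CT+CT/2)=19CT$. The ratio is at least $h/38$.
\end{proof}

\section{Committing Early in the Window}

We now require a decision by time $a_j+\theta(d_j-a_j)$, where $\theta=1-\omega$. As observed in \cite{AKLMNY}, a job can then gain by reporting a late arrival, since this moves its decision to a time that may be less congested. We remove the gain by admitting a job only if it would also have succeeded with every earlier arrival time.

Set $G=192m^2/\theta$ and $\Lambda=\lceil\max\{2\ell+4,3/\theta\}\rceil$. Define the other parameters, good times and pending jobs as in Section~\ref{sec:admission}. Call a type with window $[a,d]$ \emph{prompt} if it has a good time no later than $a+\theta(d-a)$. The new rule is the following.
\begin{quote}
Admit $j$ at its first good time if, for every integer $a'\in[0,a_j]$, the type obtained by replacing $a_j$ with $a'$ is prompt. Otherwise reject $j$.
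\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:early}]
\emph{Implementation and truthfulness.} All the types in the rule have level $z_j$. So the decision still reads only the history of levels at least $z_j$, and the argument of Lemma~\ref{lem:truth} about the reference run applies. Let $t$ be the first good time of $j$. It is good for every $a'\le a_j$ as well. If $a'+\theta(d_j-a')\ge t$, the type with arrival $a'$ is prompt. If not, its promptness is determined by the past. Thus the rule can be evaluated at time $t$. Whatever the reported value, the outcome is determined by time $a_j+\theta(d_j-a_j)$, and hence so is the critical value.

By the proof of Lemma~\ref{lem:truth}, and because the cutoff increases with the deadline, promptness is monotone in value, length, bundles and deadline. An earlier arrival removes conditions from the rule. So the rule is monotone. Every admission still satisfies (A1)--(A3), so Theorem~\ref{thm:correct} and Lemma~\ref{lem:budget} continue to hold.

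\emph{The dual solution.} Assume that $s\ge s_0/\theta$. In the definition of $K_z^*$, replace the fraction $1/12$ by $\theta/24$. With the new value of $G$, we still have $\sum_tR(t)\le\Psi/(2m^2)$. For every scale $c$ and every integer $q\ge0$ with $\Lambda^{c-1}\le2^q\le2\Lambda^{c+3}$, add to $\widetilde Y(t)$ the term
\begin{equation}\label{eq:extra}
\frac{24}{\theta\,2^q}\sum_{u:\,|u-t|\le2^q}Y_c(u).
\end{equation}
There are $O(\log\Lambda)$ such terms for each scale, so $\sum_t\nm{\widetilde Y(t)}=O(\theta^{-1}\log\Lambda)\,\Pi$. Both changes only enlarge the dual solution, so Lemma~\ref{lem:cover} remains true.

We claim that \eqref{eq:cover} holds for every rejected job $j$ and every slot $t$ in its window. Choose $a'\le a_j$ whose type is not prompt, and put $L=d_j-a'$. Let $c$ be the largest scale with $\tau_c\le\theta L/3$. By \eqref{eq:scale} and the slackness, $c\ge c_j$. Since $\Lambda\ge3/\theta$, we also have $\Lambda^{c+1}\le L<\Lambda^{c+3}$. Let $J$ be the set of integers in $[a'+\theta L/3,\,a'+2\theta L/3]$, so $|J|\ge\theta L/6$. For the type with arrival $a'$, every $u\in J$ satisfies (A1) at scale $c$, and none is good.

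Suppose that at least half of $J$ violates (A2). Each violation involves more than $\tau_c/2$ closed slots, and each slot is involved in at most $\tau_c$ violations. So level $z_j$ is closed in at least $|J|/4\ge\theta L/24$ slots of $[a',d_j]$. Then $t\in K^*_{z_j}$, and \eqref{eq:cover} follows as before.

Otherwise at least $\theta L/12$ times $u\in J$ violate (A3). Average the inequality $v_j/D_j<\sum_{c'\ge c}\ip{Y_{c'}(u)}{\hat b}$ over these times, noting that $|u-t|\le L$. The terms with $c'\ge c+3$ are bounded by \eqref{eq:persist}. Each term with $c\le c'\le c+2$ is bounded by \eqref{eq:extra} for scale $c'$, with $q$ chosen so that $L\le2^q<2L$. This proves the claim.

\emph{The ratio.} A job that is pending in slot $t$ and violates \eqref{eq:cover} is eventually admitted, by the claim. By Lemma~\ref{lem:cover}, it is admitted during $(t,t+2\tau_{c_j}]$. Hence the proofs of Lemma~\ref{lem:psi} and Theorem~\ref{thm:general} apply with the constant $60$ in \eqref{eq:cost} replaced by $O(\theta^{-1}\log\Lambda)$. The ratio is $O(\theta^{-1}\log\Lambda\cdot C/r)$. For fixed $\theta$ and $C\ge\log_2k$, we have $\Lambda=O(\log2m)$, $C/r=O(\log2k)$ and $s_0=O(\log^2 2m)$.
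\end{proof}

\section{Conclusion}

With enough slackness and capacity, the difficulty of online deadline scheduling is governed by the number of resources that a job holds at once. The competitive ratio is logarithmic in that number and independent of values and lengths. Truthfulness and responsiveness do not change its order.

We have not optimized constants, and on identical servers they are much larger than those of \cite{AKLMNY}. We have also made no attempt to limit the number of preemptions or the time needed to compute the schedule of Lemma~\ref{lem:share}. Several gaps remain. For constant slackness and large capacity, the optimal ratio lies between $\Omega(\log m)$ and $O(\log^2m)$. We do not know whether the factor $\log\log m$ in Theorem~\ref{thm:early} is necessary, or what the right dependence on $k$ is for small capacity. Finally, jobs made of interdependent tasks with different resource needs fall outside our model.

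\end{document}
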